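\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{ques}[thm]{Question}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ing}{\mathsf{in}}
\newcommand{\last}{A_{\mathrm{last}}}

\title{A short proof that countable rooted digraphs contain large vertex-flames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Lov\'asz, the local connectivities from the root of a finite digraph
are preserved by some spanning subdigraph in which the indegree of each vertex equals
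its local connectivity from the root. Jo\'o extended this to countable digraphs in the
structural sense of the Erd\H{o}s--Menger conjecture: every countable rooted digraph
contains a large vertex-flame.

We give a short proof of Jo\'o's theorem. It keeps his recursion over the vertices but
replaces the theory supporting that recursion by three lemmas with brief, direct proofs.
The only result quoted from infinite graph theory is the Aharoni--Berger theorem. The
argument also gives the edge version for countable digraphs in which no vertex has both
infinite indegree and infinite outdegree.
\end{abstract}

\section{Introduction}

How many edges of a digraph $D$ are needed to keep it equally well connected from a root
$r$? Let $\boldsymbol{\kappa_D(r,v)}$ be the maximal number of internally disjoint
$r\to v$ paths in $D$. A subdigraph with the same value has at least $\kappa_D(r,v)$
edges entering $v$. In a finite digraph these bounds can be attained at all vertices at
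once.

\begin{thm}[Lov\'asz \cite{Lov}]\label{thm:lovasz}
Every finite digraph $D$ with root $r$ has a spanning subdigraph $E$ in which each vertex
$v\neq r$ has indegree $\kappa_E(r,v)=\kappa_D(r,v)$.
\end{thm}

Jo\'o found an infinite version in which equalities of cardinals are replaced by
statements about paths and separations. Our purpose is to prove it more simply.

\begin{thm}[Jo\'o {\cite[Theorem 1.2]{Joo}}]\label{thm:main}
Every countable digraph $D$ with root $r$ has a spanning subdigraph $E$ that contains,
for each vertex $v\neq r$, a system $\cR_v$ of internally disjoint $r\to v$ paths such
that
\begin{itemize}
\item[(i)] every edge of $E$ with head $v$ is the last edge of a path in $\cR_v$;
\item[(ii)] some set consisting of one edge or one internal vertex from each path in
$\cR_v$ meets all $r\to v$ paths of $D$.
\end{itemize}
\end{thm}

Property (i) says that $E$ is a \textbf{vertex-flame}, a name going back to
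Calvillo-Vives \cite{CV}, and (ii) says that $E$ is \textbf{$D$-vertex-large}. Erde,
Gollin and Jo\'o \cite{EGJ} later showed that $E$ can be required to include a given
vertex-flame, and Gut and Jo\'o \cite{GJ} extended Theorem~\ref{thm:main} to digraphs of
size $\aleph_1$. Both papers build on the lemmas of \cite{Joo}. Jo\'o and Tao \cite{JT}
developed these tools for edge-disjoint paths and proved the edge version for acyclic
digraphs without backward-infinite paths.

We also work with edge-disjoint paths. Theorem~\ref{thm:main} will follow from the next
statement by splitting vertices, as in \cite[Remark 1.3]{Joo}.

\begin{thm}\label{thm:edge}
Let $D$ be a countable digraph with root $r$ in which every vertex other than $r$ has
finite indegree or finite outdegree. Then $D$ has a spanning subdigraph $E$ that
contains, for each vertex $v\neq r$, a system $\cP_v$ of edge-disjoint $r\to v$ paths
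such that
\begin{itemize}
\item[(i)] every edge of $E$ with head $v$ is the last edge of a path in $\cP_v$;
\item[(ii)] some set consisting of one edge from each path in $\cP_v$ meets all
$r\to v$ paths of $D$.
\end{itemize}
\end{thm}

The rest of this section explains the strategy and fixes notation.
Section~\ref{sec:main} states three lemmas and deduces both theorems from them, and
Section~\ref{sec:lemmas} proves the lemmas. Section~\ref{sec:open} records what remains
open.

\subsection{The proof strategy informally}

The outline is Jo\'o's \cite{Joo}. First pass to a maximal quasi-flame, a subdigraph in
which any finitely many edges with a common head can be covered by a path-system from the
root. Then treat the vertices one at a time. At a vertex $v$, choose an
Erd\H{o}s--Menger path-system covering the set $J$ of ingoing edges of $v$ used by the
earlier systems, and delete the ingoing edges of $v$ that it does not use.

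Most of \cite{Joo} is devoted to showing that this can be carried out. Largest
``bubbles'' are built by transfinite recursion and used to characterise largeness. A
separate argument shows that large subdigraphs of quasi-flames are quasi-flames, and
Pym's linkage theorem \cite{Pym} combines two infinite path-systems. We avoid all of this
by the following observations.

\begin{itemize}
\item At any stage, edges have been deleted at only finitely many vertices, each of which
comes with a cut. It is enough to choose a cut for $v$ that encloses as many of these
finitely many cuts as possible (Lemma~\ref{lem:delete}). This takes the place of largest
bubbles and the characterisation of largeness.
\item There is no need to preserve the quasi-flame property. Only the one set $J$ has to
be covered, and the earlier systems survive the deletion of all other ingoing edges of
$v$. So a second application of Lemma~\ref{lem:delete}, after this deletion, covers $J$.
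This removes Lemma~2.3 and Claim~3.14 of \cite{Joo}.
\item The reduction to quasi-flames needs only the largest cut belonging to one
\emph{fixed} path-system, which exists trivially. Pym's theorem can be replaced by
augmentation in a finite digraph.
\end{itemize}

As in \cite{Joo}, we use the Aharoni--Berger theorem. Some such input is to be expected,
since Theorem~\ref{thm:main}(ii) contains the Erd\H{o}s--Menger statement for countable
digraphs.

\subsection{Notation}

Digraphs may have parallel edges. Loops and edges with head $r$ lie on no path starting
at $r$, so we assume that there are none. The vertex set is $V$, and spanning subdigraphs
and paths are identified with their edge sets. We write $X+x$ for $X\cup\{x\}$ and $X-x$
for $X\setminus\{x\}$. The set of edges of $D$ that enter $X\subseteq V$ is
$\boldsymbol{\ing_D(X)}$. Braces around singletons are omitted.

Let $\varnothing\neq Y\subseteq V-r$. An $r\to Y$ path is a finite directed path that
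starts at $r$ and meets $Y$ exactly in its last vertex. A \textbf{$Y$-system} is a set
$\cP$ of pairwise edge-disjoint $r\to Y$ paths. We write $\boldsymbol{A(\cP)}$ for the
set of their edges and $\boldsymbol{\last(\cP)}$ for the set of their last edges. A
digraph $F$ is a \textbf{quasi-flame} if for every $v\in V-r$ and every finite
$I\subseteq\ing_F(v)$ it contains a $v$-system $\cP$ with $\last(\cP)=I$.

Let $\cP$ be a $Y$-system in $D$. A set $X$ with $Y\subseteq X\subseteq V-r$ is
\textbf{tight} for $\cP$ in $D$ if
\[
\ing_D(X)\subseteq A(\cP)\quad\text{and no edge of $A(\cP)$ leaves $X$.}
\]
If such a set exists, then $\cP$ is \textbf{optimal} in $D$. Three facts are immediate
from the definition.

\begin{itemize}
\item[(a)] If $X$ is tight for $\cP$ in $D$, then $\ing_D(X)$ consists of exactly one
edge from each path in $\cP$, and after this edge the path stays in $X$. Since
$\ing_D(X)$ meets every $r\to Y$ path of $D$, we have $|\cQ|\leq|\ing_D(X)|=|\cP|$ for
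every $Y$-system $\cQ$ in $D$.
\item[(b)] A set that is tight for $\cP$ in $D$ is tight for $\cP$ in every $L$ with
$A(\cP)\subseteq L\subseteq D$.
\item[(c)] If $\cP$ is optimal in $D$, then the union of its tight sets is tight. Indeed,
an edge that enters (leaves) the union enters (leaves) one of the sets.
\end{itemize}

\section{The proof of the main result}\label{sec:main}

The following lemmas, proved in Section~\ref{sec:lemmas}, hold for digraphs of any size
and with any degrees.

\begin{lem}\label{lem:quasi}
Every digraph $D$ contains a quasi-flame $F$ such that, for all $v\in V-r$, each
$v$-system that is optimal in $F$ is optimal in $D$.
\end{lem}

\begin{lem}\label{lem:delete}
Let $L\subseteq D$, and let $W\subseteq V-r$ be a finite set containing the heads of all
edges in $D\setminus L$. Suppose that for each $w\in W$ some $w$-system in $L$ is optimal
in $D$. Then for each $v\in V-r$ some $v$-system in $L$ is optimal in $D$.
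\end{lem}

\begin{lem}\label{lem:cover}
Let $\cP$ and $\cQ$ be $v$-systems in $D$, where $\cP$ is optimal in $D$ and $\cQ$ is
finite. Then $A(\cP)\cup A(\cQ)$ contains a $v$-system $\cR$ that is optimal in $D$ and
satisfies $\last(\cR)\supseteq\last(\cQ)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:edge}]
Enumerate $V-r$ without repetition as a finite or infinite sequence $v_0,v_1,\dots$. We
construct $\cP_0,\cP_1,\dots$ so that for every $n$:
\begin{enumerate}
\item $\cP_n$ is a $v_n$-system that is optimal in $D$;
\item $A(\cP_m)\cap\ing_D(v_k)\subseteq\last(\cP_k)$ for all $k,m\leq n$.
\end{enumerate}
Then $E:=\bigcup_nA(\cP_n)$ is as required: property 2 gives (i), and property 1 together
with (a) gives (ii). Subdigraphs inherit the degree condition, so by
Lemma~\ref{lem:quasi} we may assume that $D$ is a quasi-flame.

Let $n\geq0$ and suppose that $\cP_m$ is defined for all $m<n$. Put
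\[
v:=v_n,\qquad W:=\{v_m:m<n\},\qquad U:=\bigcup_{m<n}A(\cP_m),\qquad J:=\ing_U(v).
\]
A path of an earlier system that visits $v$ uses one ingoing and one outgoing edge of
$v$. By the degree condition each of these systems has only finitely many such paths, so
$J$ is finite.

Obtain $L$ from $D$ by deleting $\ing_D(v_m)\setminus\last(\cP_m)$ for every $m<n$. By
property 2 we have $U\subseteq L$. Hence Lemma~\ref{lem:delete} gives a $v$-system $\cP$
in $L$ that is optimal in $D$.

Next obtain $D'$ from $D$ by deleting $\ing_D(v)\setminus J$, and let $L':=L\cap D'$. We
still have $U\subseteq L'$, and the earlier systems are optimal in $D'$ by (b). So
Lemma~\ref{lem:delete} also applies to $L'\subseteq D'$, with the same $W$. It gives a
$v$-system $\cQ$ in $L'$ that is optimal in $D'$. The quasi-flame $D$ contains a
$v$-system whose set of last edges is $J$. That system lies in $D'$, so $|\cQ|\geq|J|$
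by (a). Since $\last(\cQ)\subseteq\ing_{D'}(v)=J$ and $J$ is finite, it follows that
$\last(\cQ)=J$.

Applying Lemma~\ref{lem:cover} to $\cP$ and $\cQ$, we get a $v$-system $\cP_n$ in $L$
that is optimal in $D$ and satisfies $\last(\cP_n)\supseteq J$. The new instances of
property 2 hold: those with $k<m=n$ because $\cP_n$ lies in $L$, those with $m<k=n$
because $\last(\cP_n)\supseteq J$, and the one with $k=m=n$ trivially.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Form $D^*$ by replacing each vertex $v\neq r$ of $D$ with an edge $v^-v^+$. The edges of
$D$ with head $v$ now end at $v^-$, and those with tail $v$ now start at $v^+$. As $v^-$
has outdegree one and $v^+$ has indegree one, Theorem~\ref{thm:edge} applies to $D^*$.
Let $E^*$ and the systems $\cP_{v^-}$ be given by it.

Contracting the new edges is a bijection from the $r\to v^-$ paths of $D^*$ to the
$r\to v$ paths of $D$. The edges of a path of $D^*$ correspond to the edges and internal
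vertices of its image. Hence the image $\cR_v$ of $\cP_{v^-}$ is internally disjoint and
satisfies (ii). Let $E$ consist of the edges of $D$ that belong to $E^*$. Then $\cR_v$
lies in $E$, and (i) holds because $\ing_E(v)=\ing_{E^*}(v^-)$.
\end{proof}

\section{Proof of the lemmas}\label{sec:lemmas}

\subsection{Preliminaries}

We need the infinite Menger theorem and the augmenting path lemma. Both are known; for
completeness we derive the forms that we use.

\begin{thm}[Aharoni and Berger {\cite[Theorem 1.6]{AB}}]\label{thm:AB}
For any vertex sets $S$ and $T$ in a digraph, there are a set of disjoint paths from $S$
to $T$ and a set consisting of one vertex from each of them that meets every path from
$S$ to $T$.
\end{thm}

\begin{cor}\label{cor:AB}
For every digraph $D$ and nonempty $Y\subseteq V-r$, some $Y$-system is optimal in $D$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:AB} in the line digraph of $D$, where $S$ is the set of edges with
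tail $r$ and $T=\ing_D(Y)$. We get edge-disjoint walks from $r$ to $Y$ and a set $C$,
consisting of one edge from each walk, that meets every $r\to Y$ path of $D$. Take an
$r\to Y$ path inside each walk. These paths form a $Y$-system $\cP$. Each of them meets
$C$, necessarily just in the edge chosen from its walk.

Let $X$ be the set of vertices not reachable from $r$ in $D\setminus C$. Then
$Y\subseteq X\subseteq V-r$ and $\ing_D(X)\subseteq C\subseteq A(\cP)$. No path in $\cP$
leaves $X$, for it would have to enter $X$ twice. Thus $X$ is tight.
\end{proof}

\begin{lem}[Augmenting path, see \cite{FF}]\label{lem:aug}
If a $Y$-system $\cP$ in $D$ is not optimal in $D$, then $D$ contains a $Y$-system $\cQ$
with $\last(\cQ)\supsetneq\last(\cP)$.
\end{lem}

\begin{proof}
Reverse the edges of $A(\cP)$. If no vertex of $Y$ is now reachable from $r$, then the
set of unreachable vertices is tight for $\cP$ in $D$. So the new digraph has an $r\to Y$
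path $R$. Let $\cP'$ consist of the paths in $\cP$ that share an edge with $R$, and let
$k:=|\cP'|$, a finite number. With their original directions, the edges of
$A(\cP')\bigtriangleup R$ form a finite flow of value $k+1$ from $r$ to $Y$. None of them
has its tail in $Y$, and those entering $Y$ are the edges of $\last(\cP')$ and the last
edge of $R$. This flow contains $k+1$ edge-disjoint $r\to Y$ paths. Use them in place of
$\cP'$.
\end{proof}

\subsection{A maximal quasi-flame}

Lemma~\ref{lem:quasi} is an edge analogue of \cite[Lemma 2.1]{Joo}. The way an edge is
added below comes from \cite[Lemma 3.12]{Joo}; versions for edge-disjoint paths appear in
\cite{Greedoid,JT,JJ}, the last of which also uses unions of tight sets.

\begin{proof}[Proof of Lemma \ref{lem:quasi}]
The empty edge set is a quasi-flame, and so is the union of a chain of quasi-flames. By
Zorn's lemma there is a maximal quasi-flame $F\subseteq D$. Let $\cP$ be a $v$-system
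that is optimal in $F$, and let $X$ be its largest tight set in $F$, which exists by (c).
We claim that $X$ is tight in $D$ as well. Suppose not. Then some $e\in D\setminus F$
enters $X$. Let $w$ be its head.

Stopping the paths of $\cP$ when they reach $X$ gives an $X$-system $\cP'$ with
$\last(\cP')=\ing_F(X)$. The discarded edges lie inside $X$. So a set $Z\supseteq X$ that
is tight for $\cP'$ in $F+e$ would be tight for $\cP$ in $F$, and hence equal to $X$.
This is impossible, because $e$ enters $X$ and $e\notin A(\cP')$. Thus $\cP'$ is not
optimal in $F+e$, and Lemma~\ref{lem:aug} gives an $X$-system $\cR$ in $F+e$ with
$\last(\cR)=\ing_F(X)+e$.

Let $I\subseteq\ing_F(w)$ be finite, and take a $w$-system $\cQ$ in $F$ with
$\last(\cQ)=I$. For each $Q\in\cQ$, let $f$ be the last of its edges that enter $X$, and
replace the part of $Q$ up to $f$ by the path of $\cR$ that ends with $f$. Also add the
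path of $\cR$ that ends with $e$. The retained parts of the paths in $\cQ$ lie inside
$X$, so the result is a $w$-system in $F+e$. Its set of last edges is $I+e$. Hence $F+e$
is a quasi-flame, contrary to the maximality of $F$.
\end{proof}

\subsection{Deleting edges at finitely many vertices}

Lemma~\ref{lem:delete} is the edge analogue of \cite[Lemma 2.2]{Joo} for finitely many
vertices. Its proof uses the following way of prolonging paths, which corresponds to the
successor step of \cite[Lemma 3.5]{Joo}.

\begin{claim}\label{cl:prolong}
Let $X$ be tight in $L$ for a $w$-system $\cP$, and let $w\in Y\subseteq V-r$. If $Z$ is
tight in $L$ for some $(X\cup Y)$-system $\cR$, then $Z$ is tight in $L$ for some
$Y$-system.
\end{claim}

\begin{proof}
A path of $\cR$ that ends in $X\setminus Y$ has its last edge in $\ing_L(X)$. Continue it
along the path of $\cP$ through that edge until it first meets $Y$. By (a), different
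paths are continued along different members of $\cP$, and the continuations lie inside
$X$. All edges of $\cR$ have their tails outside $X$, so we obtain a $Y$-system. The set
$Z$ is still tight, since the added edges have both ends in $X\subseteq Z$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:delete}]
For each $w\in W$, fix a $w$-system in $L$ and a set $X_w$ that is tight for it in $D$.
Then $\ing_D(X_w)\subseteq L$, and $X_w$ is also tight in $L$ by (b). By
Corollary~\ref{cor:AB} there are sets that are tight in $L$ for some $v$-system. Among
them choose $X$, tight for $\cP$ say, so that $X_w\subseteq X$ holds for as many $w\in W$
as possible. This can be done because $W$ is finite.

We claim that $X$ is tight for $\cP$ in $D$. Otherwise some $e\in D\setminus L$ enters
$X$. Its head $w$ lies in $W\cap X$. Since $e\notin L$, it does not enter $X_w$, so its
tail lies in $X_w\setminus X$. Thus $X_w\not\subseteq X$.

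By Corollary~\ref{cor:AB}, some set $Z\supseteq X_w\cup X$ is tight in $L$ for an
$(X_w\cup X)$-system. Apply Claim~\ref{cl:prolong} twice. As $w\in X$, the set $Z$ is
tight in $L$ for an $X$-system. As $X$ is tight for the $v$-system $\cP$, the set $Z$ is
then tight in $L$ for a $v$-system. But $Z$ includes both $X$ and $X_w$, which
contradicts the choice of $X$.
\end{proof}

\subsection{Covering finitely many edges}

Lemma~\ref{lem:cover} is the part of Pym's theorem \cite{Pym} that we need, and it
reduces to a finite digraph.

\begin{proof}[Proof of Lemma \ref{lem:cover}]
Let $X$ be tight for $\cP$ in $D$, and let $\cP'$ be the finite set of paths in $\cP$
that share an edge with a path in $\cQ$. The digraph $H:=A(\cP')\cup A(\cQ)$ is finite
and disjoint from $A(\cP\setminus\cP')$, so $X$ is tight for $\cP'$ in $H$.

Starting from $\cQ$, apply Lemma~\ref{lem:aug} in $H$ until a $v$-system $\cQ'$ that is
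optimal in $H$ is reached. Then $\last(\cQ')\supseteq\last(\cQ)$, and
$|\cQ'|\geq|\cP'|=|\ing_H(X)|$ by (a). Every path in $\cQ'$ enters $X$. By counting, each
of them does so exactly once, and together they use all of $\ing_H(X)$. Therefore $X$ is
tight in $D$ for the $v$-system $\cR:=(\cP\setminus\cP')\cup\cQ'$.
\end{proof}

\section{Open problems}\label{sec:open}

The hypotheses of Theorem~\ref{thm:edge} are used in one place each: countability makes
$W$ finite, and the degree condition makes $J$ finite. Our argument does not remove
either of them, so it leaves the following questions from \cite{Joo} open.

\begin{ques}
Does Theorem~\ref{thm:main} hold for digraphs of every cardinality?
\end{ques}

The answer is yes up to size $\aleph_1$ by \cite{GJ}.

\begin{ques}
Does Theorem~\ref{thm:edge} hold without the degree condition?
\end{ques}

Jo\'o and Tao \cite{JT} conjecture that it does, even without countability.

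\end{document}
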